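\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,slashed}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\mDe}{\slashed{\Delta}}
\newcommand{\mD}{\slashed{D}}
\newcommand{\sM}{\mathsf{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Factorisation of conformal operators on forms]{Conformal operators
on weighted forms; a short proof of their factorisation on Einstein
manifolds}
\author{Claude}
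\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gover and \v Silhan proved that on an Einstein manifold the conformally
invariant operators $L_k^\ell$ of Branson and Gover are products of
explicit commuting second order operators. We give a short proof of this
theorem, valid in every signature and at every weight. Modulo the parallel
tractor, $L_k^\ell$ is obtained from a product of commuting $2\times2$
matrices whose entries are affine in $d\de$ and $\de d$. After a change in
the order of the factors, this product telescopes.
\end{abstract}

\maketitle

\section{Introduction}

The conformally invariant powers of the Laplacian of Graham, Jenne, Mason
and Sparling \cite{GJMS} have analogues on differential forms. These are
the operators
$$
L_k^\ell:\cE^k[w]\to\cE^k[w-2\ell],\qquad w=k+\ell-n/2,
$$
of Branson and Gover \cite{BG}. They have order $2\ell$ and act on
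$k$-forms of conformal weight $w$ in dimension $n$. The family includes the
Maxwell operator, gives rise to the detour complexes, and appears in the
Dirichlet problem at infinity for Poincar\'e--Einstein metrics \cite{AG}.

For a general metric these operators are very complicated, but for an
Einstein metric they factorise. In the scalar case this is due to Graham
(see \cite{FG}) and Gover \cite{Go}. Gover and \v Silhan treated forms of
weight $w=0$ in \cite{GS08}, and all weights in \cite{GS}. The proof in
\cite{GS} removes factors from $L_k^\ell$ by commuting a splitting operator
and its adjoint past powers of a tractor Laplacian. This uses identities
from the ambient metric, a separate calculation in order two, and the
calculation of a fourth order operator at an exceptional weight. Fischmann
and Somberg \cite{FS} later gave a second proof, in which the recurrences
of the Poincar\'e--Einstein boundary problem are solved in terms of dual
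Hahn polynomials.

The purpose of this note is to derive the result directly from the
definition of the operators, using only the Weitzenb\"ock formula and
$2\times2$ matrices. To state it, write $J$ for the trace of the Schouten
tensor and put
\begin{equation}\label{ab}
\begin{gathered}
\la=\frac{2J}{n},\qquad m=\frac n2-k,\qquad\text{so that } w=\ell-m,\\
a_j=(j+1-m)(j+m),\qquad b_j=(j-m)(j+m+1).
\end{gathered}
\end{equation}
For commuting indeterminates $E,F$ and $\Psi\subseteq\{1,\dots,\ell\}$ set
\begin{gather*}
S_j=a_jE+b_jF-\la a_jb_j,\qquad P_k^\Psi=\prod_{i\in\Psi}S_{\ell-i},\\
\widetilde P_k=\bigl[(m-\tfrac12)E+(m+\tfrac12)F\bigr]
\bigl[E-F+2m\la\bigr].
\end{gather*}
Since $a_{\ell-i}=(w-i+1)(w-i+n-2k)$ and $b_{\ell-i}=(w-i)(w-i+n-2k+1)$,
these are the polynomials $P_k^\Psi$ and $\widetilde P_k$ of \cite{GS}. We
write $\sim$ for equality up to a nonzero constant factor.

\begin{theorem}[Gover--\v Silhan {\cite[Theorem 1.1]{GS}}]\label{main}
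Let $(M,g)$ be an Einstein manifold of dimension $n\geq3$ and of any
signature. Let $1\leq k\leq n/2$, $\ell\geq1$ and
$\Phi=\{1,\dots,\ell\}$. If $n$ is odd then
$L_k^\ell\sim P_k^\Phi(d\de,\de d)$. If $n$ is even then
$$
L_k^\ell\sim\begin{cases}
(d\de-\de d)\,P_k^{\Phi\setminus\{\ell\}}(d\de,\de d), & k=n/2,\\[2pt]
P_k^{\Phi}(d\de,\de d), & k<n/2,\ w\leq0,\\[2pt]
\widetilde P_k(d\de,\de d)\,P_k^{\Phi\setminus\{w,w+1\}}(d\de,\de d),
 & k<n/2,\ w\geq1.
\end{cases}
$$
\end{theorem}

The proof has three steps. In Section \ref{quot} we work modulo the
parallel tractor. A tractor form then has two components instead of four,
and the tractor Laplacian becomes a $2\times2$ matrix. This exhibits
$L_k^\ell$ as a polynomial in $d\de$ and $\de d$. As these two operators
annihilate each other, it is enough to know the polynomial on the two
coordinate axes. The second step, Theorem \ref{axes}, computes it there.
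On one axis the matrices are triangular, and on the other their product
telescopes once the factors are taken in a suitable order. The answer is a
single formula for all $n$, $k$ and $\ell$. The cases of Theorem
\ref{main} enter only in the third step, which is a comparison of
constants. Section \ref{null}, which is not part of the proof, deduces
the decomposition of the null space.

The definition of $L_k^\ell$ that we use is the one in \cite{GS}, but no
result of that paper is needed. The idea of iterating the operator
determined by the parallel tractor is from \cite{Go,GS08}, and Lemma
\ref{lap} is a reduced form of a four-component formula in \cite{GS08}. The
triangular half of Theorem \ref{axes} is essentially the scalar argument;
related calculations on divergence-free tensors are in \cite{Ma,ABD}. The
symmetry $j\mapsto-1-j$ that we use is already present in the scalar case,
where it matches the tractor and ambient forms of the product. What we add
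is the passage to the quotient and the telescoping identity
\eqref{ladder}.

\section{Background: tractor forms in an Einstein scale}\label{back}

Throughout, $g$ is an Einstein metric on a manifold $M$ of dimension
$n\geq3$. Its Schouten tensor is $P_{ab}=\frac\la2g_{ab}$, with $\la$
constant and possibly zero. We trivialise all density bundles by $g$, so
the corresponding scale is $\si=1$. Conventions are those of \cite{GS}.

\subsection{Differential forms}
Let $\ep^a$ and $\io^a$ denote exterior and interior multiplication, so that
$\io^a\ep^b+\ep^b\io^a=g^{ab}$. Then $d=\ep^a\na_a$ and $\de=-\io^a\na_a$,
and on $p$-forms $\ep^a\io_a=p$ and $\io^a\ep_a=n-p$. For a curvature
tensor $R$ write $R\sharp\sharp=R_{abcd}\,\ep^a\io^b\ep^c\io^d$. With
$[\na_a,\na_b]v^c=R_{ab}{}^c{}_dv^d$, the Weitzenb\"ock formula reads
$d\de+\de d=-\na^a\na_a-R\sharp\sharp$. Here
$R_{abcd}=C_{abcd}+\la(g_{ac}g_{bd}-g_{ad}g_{bc})$, where $C$ is the Weyl
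tensor, and the second summand contributes
$\la\bigl(p-p(n-p+1)\bigr)=-\la p(n-p)$ to $R\sharp\sharp$. Thus on
$p$-forms
\begin{equation}\label{weitz}
-(\na^a\na_a+C\sharp\sharp)=d\de+\de d-\la p(n-p).
\end{equation}

\subsection{Tractor forms}
The metric $g$ splits the standard tractor bundle \cite{BEG} as
$\cT=\R Y\oplus Z(T^*M)\oplus\R X$. For the tractor metric, $Z$ is an
isometric embedding, and $X,Y$ are null, orthogonal to the image of $Z$,
and satisfy $X\cdot Y=1$. The tractor connection, coupled to the
Levi-Civita connection, is given by
\begin{equation}\label{conn}
\na_aX=Z_a,\qquad \na_aZ_b=-g_{ab}\bigl(Y+\tfrac\la2X\bigr),\qquad
\na_aY=\tfrac\la2Z_a .
\end{equation}
The scale tractor of $g$ is $I=Y-\frac\la2X$, which is visibly parallel.

We extend $Z$ to a homomorphism $\Lambda T^*M\to\Lambda\cT$ of exterior
algebras. The projection $q^k:\Lambda^k\cT\to\Lambda^kT^*M$ sends $Z\al$ to
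$\al$ and annihilates all exterior multiples of $X$ and of $Y$. The
modified Laplacian on tractor forms is
$$
\mDe=\na^a\na_a+\widetilde W\sharp\sharp,\qquad
\widetilde W\sharp\sharp
=C_{abcd}\,\ep(Z^a)\io(Z^b)\ep(Z^c)\io(Z^d).
$$
Note that $\widetilde W\sharp\sharp$ commutes with exterior multiplication
by $X$ and by $Y$, and that
$\widetilde W\sharp\sharp\,Z\al=Z(C\sharp\sharp\,\al)$.

\subsection{The operators $L_k^\ell$}
On tractor forms of weight $v$ the modified tractor-$D$ operator is
$$
\mD=(n+2v-2)(vY+Z^a\na_a)-X(\mDe+vJ).
$$
It lowers the weight by one. Contracting with $I$ gives
\begin{equation}\label{ID}
I\cdot\mD=-\mDe-\la v(n+v-1).
\end{equation}
The splitting operator $\sM$ takes a $k$-form $f$ of weight $w$ to the
tractor $k$-form
$$
\sM f=\tfrac1k\bigl((n+w-2k)Zf+X\wedge Z\de f\bigr)
$$
of weight $w-k$.

\begin{definition}[{\cite[Definition 4.1]{GS}}]\label{Ldef}
For $1\leq k\leq n/2$, $\ell\geq1$ and $w=k+\ell-n/2$, we set
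$L_k^\ell=q^k(I\cdot\mD)^\ell\,\sM$ on $\cE^k[w]$.
\end{definition}

These are the operators to which Theorem \ref{main} refers. Their agreement
with the ambient construction of \cite{BG} is discussed in
\cite[Section 4]{GS} and plays no role below.

In Definition \ref{Ldef} we have $n+w-2k=m+\ell$, and the successive
factors $I\cdot\mD$ act at the weights $v=j+1-n/2$ for
$j=\ell-1,\dots,1,0$. So \eqref{ID} gives
\begin{equation}\label{Lprod}
\begin{gathered}
kL_k^\ell f=q^kN_0N_1\cdots N_{\ell-1}
\bigl((m+\ell)Zf+X\wedge Z\de f\bigr),\\
\text{where}\quad
N_j=-\mDe-\la\bigl(j+1-\tfrac n2\bigr)\bigl(j+\tfrac n2\bigr).
\end{gathered}
\end{equation}

\section{The tractor Laplacian modulo the parallel tractor}\label{quot}

The subbundle $I\wedge\Lambda^{k-1}\cT$ of $\Lambda^k\cT$ is preserved by
$\na$ and by $\widetilde W\sharp\sharp$, and is annihilated by $q^k$. We may
therefore evaluate \eqref{Lprod} in the quotient. Since
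$\cT=\R I\oplus Z(T^*M)\oplus\R X$, each section of the quotient can be
written uniquely as
$$
[\al,\be]:=Z\al+X\wedge Z\be \pmod{I\wedge\Lambda^{k-1}\cT},
$$
with $\al$ a $k$-form and $\be$ a $(k-1)$-form, and $q^k[\al,\be]=\al$.

\begin{lemma}\label{lap}
Let $c_j=j(j+1)-(m+1)(m+2)$. Then
$$
N_j[\al,\be]=\bigl[(d\de+\de d-\la a_j)\al-2d\be,\
(d\de+\de d-\la c_j)\be-2\la\de\al\bigr].
$$
\end{lemma}

\begin{proof}
Modulo $I$, \eqref{conn} says that $\na_aX=Z_a$ and
$\na_aZ_b=-\la g_{ab}X$. By the Leibniz rule,
$$
\na_a[\al,\be]=[\na_a\al+\ep_a\be,\ \na_a\be-\la\io_a\al].
$$
Applying this twice, we obtain
$$
\na^a\na_a[\al,\be]=\bigl[\na^a\na_a\al+2d\be-\la k\al,\
\na^a\na_a\be+2\la\de\al-\la(n-k+1)\be\bigr].
$$
Also $\widetilde W\sharp\sharp[\al,\be]
=[C\sharp\sharp\,\al,C\sharp\sharp\,\be]$. Hence \eqref{weitz}, with $p=k$
and $p=k-1$, yields
\begin{multline*}
-\mDe[\al,\be]=\bigl[\bigl(d\de+\de d-\la k(n-k-1)\bigr)\al-2d\be,\\
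\bigl(d\de+\de d-\la(k-2)(n-k+1)\bigr)\be-2\la\de\al\bigr].
\end{multline*}
Finally, adding $(j+1-\frac n2)(j+\frac n2)$ to $k(n-k-1)$ and to
$(k-2)(n-k+1)$ gives $a_j$ and $c_j$ respectively.
\end{proof}

Fix a $k$-form $f$, and let a column $\binom UV$ of polynomials in $E,F$
represent the section $[U(d\de,\de d)f,\ \de V(d\de,\de d)f]$. Since
$(d\de+\de d)\de=\de(d\de)$, Lemma \ref{lap} shows that $N_j$ acts on such
sections as multiplication by the matrix
$$
T_j=\begin{pmatrix}E+F-\la a_j&-2E\\ -2\la&E-\la c_j\end{pmatrix}.
$$
Thus \eqref{Lprod} becomes
\begin{equation}\label{K}
kL_k^\ell=K_\ell(d\de,\de d),\quad\text{where}\quad
K_\ell:=\begin{pmatrix}1&0\end{pmatrix}T_0T_1\cdots T_{\ell-1}
\begin{pmatrix}m+\ell\\1\end{pmatrix}.
\end{equation}
We include $\ell=0$ in the definition of $K_\ell$, so that $K_0=m$.

\section{Factorisation of the operators}\label{fact}

For polynomials $U,V$ in $E,F$, write $U\equiv V$ if they agree both on the
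axis $E=0$ and on the axis $F=0$. This means that $EF$ divides $U-V$. Since
$d\de\circ\de d=0=\de d\circ d\de$, it implies that
$U(d\de,\de d)=V(d\de,\de d)$. So the following theorem determines
$L_k^\ell$.

\begin{theorem}\label{axes}
For all $\ell\geq0$,
$$
K_\ell(E,0)=(m-\ell)\prod_{j=0}^{\ell-1}(E-\la b_j),\qquad
K_\ell(0,F)=(m+\ell)\prod_{j=0}^{\ell-1}(F-\la a_j).
$$
\end{theorem}

\begin{proof}
When $E=0$ the first row of $T_j$ is $(F-\la a_j,\ 0)$, and the second
formula follows.

Now let $F=0$. From the definitions,
$$
(m-j+1)a_j=(m-j-1)b_{-j}\quad\text{and}\quad c_j+2(m-j+1)=b_{-j}.
$$
Hence for every integer $j$ we have
\begin{equation}\label{ladder}
T_j\begin{pmatrix}m-j+1\\1\end{pmatrix}
=(E-\la b_{-j})\begin{pmatrix}m-j-1\\1\end{pmatrix}.
\end{equation}
The column on the right is the one to which \eqref{ladder} applies with $j$
replaced by $j+2$. We may therefore apply in turn the matrices $T_j$ with
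$j$ in
$$
A=\{1-\ell,\ 3-\ell,\ \dots,\ \ell-1\},
$$
in increasing order. As $A=-A$, this gives
\begin{equation}\label{tele}
T_{\ell-1}\cdots T_{3-\ell}T_{1-\ell}\begin{pmatrix}m+\ell\\1\end{pmatrix}
=\prod_{j\in A}(E-\la b_j)\begin{pmatrix}m-\ell\\1\end{pmatrix}.
\end{equation}
Observe that $T_j=T_0-\la j(j+1)\operatorname{id}$ and $b_j=b_0+j(j+1)$. So
the $T_j$ commute, and both $T_j$ and $b_j$ are unchanged by
$j\mapsto-1-j$. Applying this substitution to the negative members of $A$
turns $A$ into $\{0,1,\dots,\ell-1\}$. Thus both products in \eqref{tele}
may be taken over $0\leq j\leq\ell-1$, and the first entry of \eqref{tele}
is the first formula.
\end{proof}

It remains to compare this with the products in Theorem \ref{main}.

\begin{lemma}\label{steps}
\begin{enumerate}
\item[(i)] For all $j\geq0$ we have $S_jK_j\equiv(j^2-m^2)K_{j+1}$.
\item[(ii)] If $m=0$ then $K_1\equiv F-E$.
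\item[(iii)] If $m$ is a positive integer then
$\widetilde P_kK_{m-1}\equiv-(m-\frac12)K_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we restrict to the two axes and use Theorem \ref{axes}.

(i) We have $S_j(E,0)=a_j(E-\la b_j)$ and $S_j(0,F)=b_j(F-\la a_j)$, while
$$
(m-j)a_j=(j^2-m^2)(m-j-1),\qquad (m+j)b_j=(j^2-m^2)(m+j+1).
$$

(ii) If $m=0$ then $a_0=b_0=0$, so $K_1(E,0)=-E$ and $K_1(0,F)=F$.

(iii) Since $b_{m-1}=-2m$, $b_m=0$, $a_{m-1}=0$ and $a_m=2m$, we have
\begin{align*}
\widetilde P_k(E,0)&=(m-\tfrac12)(E-\la b_{m-1})(E-\la b_m),\\
\widetilde P_k(0,F)&=-(m+\tfrac12)(F-\la a_{m-1})(F-\la a_m).
\end{align*}
So on each axis the two sides have the same linear factors. On the axis
$F=0$ both have leading coefficient $m-\frac12$, and on the axis $E=0$ both
have leading coefficient $-(m-\frac12)(2m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{K} it suffices to factorise $K_\ell$ modulo $\equiv$. Recall that
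$m\geq0$. By Lemma \ref{steps}(i), unless $j=m$, we pass from $K_j$ to
$K_{j+1}$ by multiplying by $S_j$ and by a nonzero constant. The factor
$S_j$ is the one labelled $i=\ell-j$ in $P_k^\Phi$.

If $n$ is odd then $m$ is not an integer. If $n$ is even and $w\leq0$ then
$\ell\leq m$. In both cases $K_0=m\neq0$, and we can use (i) for
$j=0,\dots,\ell-1$. This gives $P_k^\Phi$.

If $k=n/2$ then $m=0$. We start from (ii) and use (i) for
$j=1,\dots,\ell-1$. This gives $(E-F)P_k^{\Phi\setminus\{\ell\}}$.

If $n$ is even, $k<n/2$ and $w\geq1$, then $m$ is an integer with
$1\leq m\leq\ell-1$. We start from $K_0=m\neq0$, and use (iii) in place of
the two steps $j=m-1$ and $j=m$. These have the labels $i=w+1$ and $i=w$,
so we obtain $\widetilde P_kP_k^{\Phi\setminus\{w,w+1\}}$.
\end{proof}

\begin{remark}
Since $K_\ell\equiv K_\ell(E,0)+K_\ell(0,F)-K_\ell(0,0)$, Theorem
\ref{axes} also gives a formula with no case distinctions:
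$$
kL_k^\ell=(m-\ell)\prod_{j=0}^{\ell-1}(d\de-\la b_j)
+(m+\ell)\prod_{j=0}^{\ell-1}(\de d-\la a_j)
-\la^\ell\prod_{i=-\ell}^{\ell}(m+i).
$$
\end{remark}

\begin{remark}
Although it is not needed for the proof, there is a geometric reason for
\eqref{ladder}. For $\la\neq0$, identify $[\al,\be]$ with the form
$r^s\al+\la^{-1}r^{s-1}dr\wedge\be$ on the cone $\la^{-1}dr^2+r^2g$. If
$s=-j-m$ then $N_j$ is the Hodge Laplacian of the cone, which lowers $s$ by
two, and $[(m-j+1)f,\de f]$ is coclosed. The identity \eqref{ladder}
reflects the fact that the Hodge Laplacian preserves coclosed forms.
\end{remark}

\section{The null space of $L_k^\ell$}\label{null}

The restrictions to the axes also give the decomposition of the null space
$\cN(L_k^\ell)$; compare \cite[Section 6]{GS} and, for $w=0$, \cite{GS08}.

\begin{corollary}
Suppose that $J\neq0$. If $w\neq0$ then $\cN(L_k^\ell)$ is the direct sum of
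the null spaces of the $\ell$ second order factors in Theorem \ref{main},
where $\widetilde P_k$ counts as two factors. If $w=0$ then
$\cN(L_k^\ell)=\bigoplus_{j=0}^{\ell-1}\cN(\de d-\la a_j)$.
\end{corollary}

\begin{proof}
The null space of a product of pairwise comaximal elements of
$\R[E,F]/(EF)$, acting on a module, is the direct sum of their null spaces.
By the Nullstellensatz, two elements are comaximal if they have no common
complex zero on the axes. Note that $a_j$ and $b_j$ are strictly increasing
for $j\geq0$.

If $w\neq0$, each $S_j$ that occurs has $a_jb_j\neq0$, and its zeros on the
axes are $(\la b_j,0)$ and $(0,\la a_j)$. The only such zero of $E-F$, or
of the first factor of $\widetilde P_k$, is the origin. Those of the second
factor of $\widetilde P_k$ are $(\la b_{m-1},0)$ and $(0,\la a_m)$. In each
case of Theorem \ref{main} the zero sets that occur are disjoint.

If $w=0$ then $\ell=m$ and $a_{\ell-1}=0$, so Theorem \ref{axes} gives
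$K_\ell\equiv2m\prod_{j=0}^{\ell-1}(F-\la a_j)$. The roots $\la a_j$ are
distinct.
\end{proof}

The change of factors at $w=0$ is needed when $\ell\geq2$, because a closed
form with $d\de f=\la b_0f$ is annihilated by both $S_0$ and
$S_{\ell-1}=-2mF$.

\end{document}
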